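\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}

\begin{document}

\title[The complemented Talagrand dichotomy]{A SHORT PROOF OF THE
COMPLEMENTED TALAGRAND DICHOTOMY IN BOCHNER FUNCTION SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randrianantoanina proved that every bounded sequence $(f_n)$ in $L^1(X)$
has convex combinations $g_n\in\conv(f_n,f_{n+1},\dots)$ such that, at
almost every $\omega$, the sequence $(g_n(\omega)\otimes e_n)$ in
$X\pten c_0$ is weakly Cauchy or has a tail equivalent to the $\ell^1$
basis. We give a self-contained proof that consists of one convex
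minimization and one use of the Borel--Cantelli lemma. It needs no
transfinite induction, no measurable selection and no form of the
theorems of Rosenthal and Talagrand. We then recover the theorem that
Pe\l czy\'nski's property (V$^*$) passes from $X$ to $L^1(X)$, and to
$E(X)$ when the lattice $E$ does not contain $c_0$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Throughout, $X$ is a real or complex Banach space,
$(\Omega,\Sigma,\lambda)$ is a probability space and $L^1(\lambda,X)$ is
the space of Bochner integrable functions. We write $(e_n)$ for the unit
vectors of $c_0$ and $X\pten c_0$ for the projective tensor product. Its
dual is the space $\mathcal L(X,\ell^1)$ of bounded operators. The
coordinates of such an operator $T$ are denoted by $T_k\in X^*$, so that
$\langle T,x\otimes e_k\rangle=T_kx$.

Talagrand \cite{T} found a parametrized form of Rosenthal's $\ell^1$
theorem, which Diestel, Ruess and Schachermayer \cite{DRS} extended to
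all bounded sequences in $L^1(\lambda,X)$. To detect \emph{complemented}
copies of $\ell^1$, Randrianantoanina \cite{R1} proved the corresponding
dichotomy for sequences $(g_n(\omega)\otimes e_n)$, with convex
combinations taken in the first factor only. His proof adapts
Talagrand's. After reductions to uniformly bounded functions and to
separable spaces, it runs a derivation of random weak$^*$ compact sets
along the countable ordinals. It then builds a measurable dyadic tree of
open sets, applies Rosenthal's independence criterion, and diagonalizes
over all pairs of rationals. The extension to vector measures in
\cite{R2} uses the same construction, and we know of no proof along
other lines.

Section 2 contains a direct proof, with none of these steps. The idea is
as follows. Call a finite string of functions extendable at $\omega$ if
some operator into $\ell^1$ is large on the string and is also large
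arbitrarily far out in the sequence. An extendable string stays
extendable when the $n$th term of the sequence is appended, for
infinitely many $n$. Whether it does so is decided by a \emph{convex}
function of the appended term. We choose the convex combinations so that
all these convex functions converge almost everywhere. ``Infinitely many
$n$'' then becomes ``all large $n$'', and the Borel--Cantelli lemma
finishes the proof.

Several ingredients have earlier sources. Extendable strings come from
the combinatorial forcing of Nash-Williams \cite{NW}. The closest model
is Behrends' proof of Rosenthal's theorem, and our Lemma 2(b) is an
almost everywhere analogue of \cite[Lemma 2.5]{Be}. The use of the strict
convexity of $e^{-t}$ to produce convergent convex combinations is taken
from Delbaen and Schachermayer \cite[Lemma A1.1]{DS}. Minimizing an
integral over successive convex block sequences, and the final extraction
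of a subsequence, go back to \cite{T}; rearranging the coordinates of an
operator is a device of \cite{R1}. The new point is to apply the
minimization to the functions \eqref{phi} below, whose definition
involves the sequence that is being constructed. This is what replaces
the ordinal derivation.

In Section 3 we deduce the application to property (V$^*$) given in
\cite{R1}, again without Talagrand's theorem or a selection theorem.

\section{THE COMPLEMENTED DICHOTOMY}

The following is Theorem 1 of \cite{R1}, with a little more information
in (a). The index $m$ in (b) is discussed in Remark 1.

\begin{thm}
Let $(f_n)$ be a bounded sequence in $L^1(\lambda,X)$. There are
$g_n\in\conv(f_n,f_{n+1},\dots)$ and measurable sets $C,L$ with
$\lambda(C\cup L)=1$ such that:
\begin{itemize}
\item[(a)] if $\omega\in C$, then
$\lim_{n,k\to\infty}T_kg_n(\omega)=0$ for every
$T\in\mathcal L(X,\ell^1)$; in particular $(g_n(\omega)\otimes e_n)_n$ is
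weakly null, hence weakly Cauchy, in $X\pten c_0$;
\item[(b)] if $\omega\in L$, then for some $m=m(\omega)$ the sequence
$(g_n(\omega)\otimes e_n)_{n\ge m}$ in $X\pten c_0$ is equivalent to the
unit vector basis of $\ell^1$.
\end{itemize}
\end{thm}

Fix strongly measurable representatives of the $f_n$. For a sequence
$h=(h_n)$ of functions, let $D_n(h)$ be the set of convex combinations of
$h_n,h_{n+1},\dots$ with rational coefficients. The set $D=D_1(f)$ is
countable. For sequences in $D$, write $h'\ll h$ if $h'_n\in D_n(h)$ for
all large $n$. This relation is reflexive and transitive, and it is not
affected by changing finitely many terms.

\begin{lem}
Suppose that measurable functions $\Phi_j(u,h)$ on $\Omega$ are given for
all $j\ge1$, all $u\in D$ and all sequences $h$ in $D$, and that each of
the following inequalities holds almost everywhere:
\begin{itemize}
\item[(i)] $0\le\Phi_j(u,h)\le\|u(\cdot)\|$;
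\item[(ii)] $\Phi_j(\frac{u+v}2,h)\le
\frac12\Phi_j(u,h)+\frac12\Phi_j(v,h)$;
\item[(iii)] $\Phi_j(u,h')\le\Phi_j(u,h)$ when $h'\ll h$.
\end{itemize}
Then there is a sequence $g$ with $g_n\in D_n(f)$ for all $n$ such that,
for every $j$, the functions $\Phi_j(g_n,g)$ converge almost everywhere
to a finite limit.
\end{lem}

\begin{proof}
The function $\psi(t)=t+e^{-t}$ is increasing on $[0,\infty)$ and
satisfies
\begin{equation}\label{psi}
\tfrac12\psi(a)+\tfrac12\psi(b)-\psi\bigl(\tfrac{a+b}2\bigr)
=\tfrac12\bigl(e^{-a/2}-e^{-b/2}\bigr)^2 .
\end{equation}
Put
\[
I(u,h)=\sum_{j\ge1}2^{-j}\int\psi(\Phi_j(u,h))\,d\lambda
\ \le\ 1+\sup_n\|f_n\|_1 .
\]
Let $h^1=f$. Given the sequence $h^n$, let
\[
\gamma_n=\inf\{I(u,h):u\in D_n(h^n),\ h\ll h^n\},
\]
and choose $u_n\in D_n(h^n)$ and $h^{n+1}\ll h^n$ with
$I(u_n,h^{n+1})\le\gamma_n+1/n$. By (iii), changing finitely many terms
of $h^{n+1}$ does not change this value, so we may assume that
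$D_i(h^{n+1})\subset D_i(h^n)$ for all $i$. The numbers $\gamma_n$ then
increase to a finite limit $\gamma$.

Choose $n_1<n_2<\cdots$ with $\gamma-\gamma_{n_i}+1/n_i\le4^{-i}$, and
set $g_i=u_{n_i}$. We have $g_i\in D_i(h^k)$ whenever $k\le n_i$. Thus
$g_i\in D_i(f)$ for all $i$, and $g\ll h^k$ for all $k$. By (iii), both
$I(g_i,g)$ and $I(g_{i+1},g)$ are at most $\gamma+1/n_i$. The midpoint of
$g_i$ and $g_{i+1}$ lies in $D_{n_i}(h^{n_i})$, so
$I(\frac{g_i+g_{i+1}}2,g)\ge\gamma_{n_i}$. Hence (ii) and \eqref{psi}
give
\[
\frac12\sum_j2^{-j}
\bigl\|e^{-\Phi_j(g_i,g)/2}-e^{-\Phi_j(g_{i+1},g)/2}\bigr\|_2^2
\le\gamma+\frac1{n_i}-\gamma_{n_i}\le4^{-i}.
\]
For each $j$ the sequence $(e^{-\Phi_j(g_i,g)/2})_i$ therefore has
summable increments in $L^2$, and so converges almost everywhere. Thus
$(\Phi_j(g_i,g))_i$ converges almost everywhere in $[0,\infty]$. The
limit is integrable by (i) and Fatou's lemma.
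\end{proof}

We now define the functions to which the lemma is applied. Let
$\delta\in\{1,\frac12,\frac13,\dots\}$, let $s=(s_1,\dots,s_p)$ be a
finite, possibly empty, string in $D$, and let $h$ be a sequence in $D$.
Denote by $W_{s,\delta}(h,\omega)$ the set of all
$T\in\mathcal L(X,\ell^1)$ with $\|T\|\le1$ such that
\begin{equation}\label{W}
|T_is_i(\omega)|>\delta\quad(1\le i\le p)
\qquad\text{and}\qquad
\inf_m\ \sup_{n,k\ge m}|T_kh_n(\omega)|>\delta .
\end{equation}
For $u\in D$ put, with the convention $\sup\emptyset=0$,
\begin{equation}\label{phi}
\varphi_{s,\delta}(u,h)(\omega)
=\sup\{|T_{p+1}u(\omega)|:T\in W_{s,\delta}(h,\omega)\}.
\end{equation}
These functions clearly satisfy (i) and (ii) at every point. They also
satisfy (iii): replacing $h$ by $h'\ll h$ cannot increase the infimum in
\eqref{W}, so $W_{s,\delta}(h',\omega)\subset W_{s,\delta}(h,\omega)$.

We do not need to know whether $\varphi=\varphi_{s,\delta}(u,h)$ is
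measurable. Among the measurable functions that lie everywhere between
$\varphi$ and $\|u(\cdot)\|$, let $\Phi=\Phi_{s,\delta}(u,h)$ be one with
least integral (take the infimum of a minimizing sequence). Minimality
gives the following rule, for measurable $\theta$ and $S\in\Sigma$:
\begin{equation}\label{env}
\varphi\le\theta\text{ on }S\quad\Longrightarrow\quad
\Phi\le\theta\text{ almost everywhere on }S .
\end{equation}
By this rule the $\Phi_{s,\delta}$ inherit (i)--(iii).

Apply Lemma 1 to the countable family formed by the $\Phi_{s,\delta}$ and
the map $(u,h)\mapsto\|u(\cdot)\|$. We obtain $g_n\in D_n(f)$ such that,
almost everywhere, $(g_n(\omega))_n$ is bounded and all the sequences
$(\Phi_{s,\delta}(g_n,g))_n$ converge. Define the measurable sets
\[
B_{s,\delta}=\Bigl\{\omega:\limsup_n
\Phi_{s,\delta}(g_n,g)(\omega)>\delta\Bigr\},
\]
and write $(s,u)$ for the string $s$ followed by $u$.

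\begin{lem}
For all $s=(s_1,\dots,s_p)$ and $\delta$:
\begin{itemize}
\item[(a)] if $W_{s,\delta}(g,\omega)\ne\emptyset$, then
$\omega\in B_{s,\delta}$;
\item[(b)] almost every $\omega\in B_{s,\delta}$ belongs to
$B_{(s,g_n),\delta}$ for all large $n$;
\item[(c)] for almost every $\omega\in B_{s,\delta}$,
\begin{equation}\label{low}
\Bigl\|\sum_{i=1}^pa_is_i(\omega)\otimes e_i\Bigr\|
\ge\delta\sum_{i=1}^p|a_i|\qquad\text{for all scalars }a_1,\dots,a_p .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $T\in W_{s,\delta}(g,\omega)$ and $k>p$. Exchanging the
coordinates $T_{p+1}$ and $T_k$ gives another member of
$W_{s,\delta}(g,\omega)$. Hence
$\Phi_{s,\delta}(g_n,g)(\omega)\ge\sup_{k>p}|T_kg_n(\omega)|$. The upper
limit of the right side exceeds $\delta$ by \eqref{W}.

(b) If $\varphi_{s,\delta}(g_n,g)(\omega)>\delta$, then
$W_{(s,g_n),\delta}(g,\omega)\ne\emptyset$, so
$\omega\in B_{(s,g_n),\delta}$ by (a). By \eqref{env}, it follows that
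$\Phi_{s,\delta}(g_n,g)\le\delta$ almost everywhere outside
$B_{(s,g_n),\delta}$. But at almost every point of $B_{s,\delta}$ the
functions $\Phi_{s,\delta}(g_n,g)$ \emph{converge} to a limit greater
than $\delta$.

(c) If $T\in W_{s,\delta}(g,\omega)$, then \eqref{low} holds at $\omega$:
multiply the coordinates of $T$ by scalars of modulus one so that
$a_iT_is_i(\omega)\ge0$, and apply the resulting functional. The set
where \eqref{low} fails is measurable, since a countable dense set of
scalars suffices to test it. On that set $W_{s,\delta}(g,\omega)$ is
empty, so every $\varphi_{s,\delta}(g_n,g)$ vanishes. By \eqref{env},
every $\Phi_{s,\delta}(g_n,g)$ vanishes almost everywhere there.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We choose $n_1<n_2<\cdots$ recursively. At step $i$ consider the finitely
many pairs $(s,\delta)$ with $\delta\ge1/i$ and
$s=(g_{n_m},\dots,g_{n_{i-1}})$ for some $1\le m\le i$, where $m=i$ gives
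the empty string. By Lemma 2(b), we can take $n_i$ so large that the
union over these pairs,
\[
N_i=\bigcup_{(s,\delta)}
\bigl(B_{s,\delta}\setminus B_{(s,g_{n_i}),\delta}\bigr),
\]
has measure less than $2^{-i}$. We claim that the sequence
$(g_{n_i})_i$, whose $i$th term lies in $\conv(f_i,f_{i+1},\dots)$, is as
required.

Let $C=\Omega\setminus\bigcup_\delta B_{\emptyset,\delta}$. For
$\omega\in C$, Lemma 2(a) shows that $W_{\emptyset,\delta}(g,\omega)$ is
empty for every $\delta$. This says that $T_kg_n(\omega)\to0$ as
$n,k\to\infty$ for every $T$, which gives (a).

Let $L$ be $\Omega\setminus C$ with three null sets removed: the points
that lie in infinitely many $N_i$ (Borel--Cantelli), the points where
$(g_n(\omega))$ is unbounded, and the union of the countably many
exceptional sets in Lemma 2(c). Given $\omega\in L$, choose $\delta$ with
$\omega\in B_{\emptyset,\delta}$, and then $m\ge1/\delta$ with
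$\omega\notin N_i$ for all $i\ge m$. By induction on $q$,
\[
\omega\in B_{(g_{n_m},\dots,g_{n_q}),\delta}\qquad\text{for all }q\ge m.
\]
Permuting the coordinates of $c_0$ induces an isometry of $X\pten c_0$,
so Lemma 2(c) yields
\[
\delta\sum_{i=m}^q|a_i|\le
\Bigl\|\sum_{i=m}^qa_i\,g_{n_i}(\omega)\otimes e_i\Bigr\|
\le\sup_n\|g_n(\omega)\|\sum_{i=m}^q|a_i|
\]
for all $q\ge m$ and all scalars $a_i$. This is (b).
\end{proof}

\begin{rem}
The statement printed in \cite{R1} does not mention the index $m$, but
the tail version is the one proved and applied there. Zero terms are the
only obstacle to taking $m=1$. Indeed,
$\|\sum a_ng_n(\omega)\otimes e_n\|$ dominates both the norm of its tail
and each $|a_n|\,\|g_n(\omega)\|$. So if $\omega\in L$ and no
$g_n(\omega)$ is zero, the whole sequence is equivalent to the $\ell^1$
basis.

Zero terms cannot always be avoided. On $(0,1]$ let
$f_n=\chi_{[1/n,1]}e_n^*$, where $(e_n^*)$ is the basis of $X=\ell^1$,
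and let $g_n\in\conv(f_n,f_{n+1},\dots)$ be arbitrary. Then $g_1$
vanishes on an interval. Yet for every $\omega$ there are infinitely many
even $n$ for which the $g_n(\omega)$ are disjointly supported probability
vectors. For these $n$ let $T_n$ sum the coordinates over the support of
$g_n(\omega)$, and let $T_n=0$ otherwise. Then $T_ng_n(\omega)$ takes
both values $0$ and $1$ infinitely often, so $(g_n(\omega)\otimes e_n)$
is nowhere weakly Cauchy. Thus (b) has to be read with a tail.
\end{rem}

\section{APPLICATIONS: (V$^*$)-SETS AND PROPERTY (V$^*$)}

The weakly unconditionally Cauchy series in a dual space $Y^*$ are
exactly the series $\sum_kT_k$ with $T\in\mathcal L(Y,\ell^1)$. The
notions of Pe\l czy\'nski \cite{P} (see also \cite{Bo}) can therefore be
stated as follows.

\begin{df}
A bounded subset $A$ of a Banach space $Y$ is a \emph{(V$^*$)-set} if
$\lim_k\sup_{y\in A}|T_ky|=0$ for every $T\in\mathcal L(Y,\ell^1)$. The
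space $Y$ has \emph{property (V$^*$)} if all its (V$^*$)-sets are
relatively weakly compact.
\end{df}

Subsets, convex hulls and images under bounded operators of (V$^*$)-sets
are (V$^*$)-sets. If $(y_n)$ lies in a (V$^*$)-set, then
$(y_n\otimes e_n)$ is weakly null in $Y\pten c_0$.

\begin{prop}
Let $A$ be a (V$^*$)-set in $L^1(\lambda,X)$. Then $A$ is uniformly
integrable, and for every sequence $(f_n)$ in $A$ there are
$g_n\in\conv(f_n,f_{n+1},\dots)$ such that $\{g_n(\omega):n\ge1\}$ is a
(V$^*$)-set in $X$ for almost every $\omega$.
\end{prop}

\begin{proof}
The first assertion is in \cite{Bo}; we recall the argument. If it fails,
there are $u_k\in A$ and disjoint $S_k\in\Sigma$ with
$\inf_k\|u_k\chi_{S_k}\|_1>0$. Let $\xi_k$ be a functional of norm one
that norms $u_k\chi_{S_k}$. Then $T_ku=\xi_k(u\chi_{S_k})$ defines an
operator into $\ell^1$ with $\inf_kT_ku_k>0$, a contradiction.

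Now take $g_n$, $C$ and $L$ from Theorem 1. If $\lambda(L)>0$, one index
$m$ and one lower $\ell^1$ constant $\delta$ work on a set of measure
$\eta>0$. The map $u\otimes z\mapsto u(\cdot)\otimes z$ is a contraction
from $L^1(\lambda,X)\pten c_0$ into $L^1(\lambda,X\pten c_0)$, so for
finitely supported $(a_n)$,
\[
\Bigl\|\sum_{n\ge m}a_ng_n\otimes e_n\Bigr\|
\ge\int\Bigl\|\sum_{n\ge m}a_ng_n(\omega)\otimes e_n\Bigr\|\,d\lambda
\ge\eta\delta\sum_{n\ge m}|a_n|.
\]
This is impossible, because $(g_n\otimes e_n)$ is weakly null. Hence
$\lambda(C)=1$. For $\omega\in C$ we have $T_kg_n(\omega)\to0$ as
$n,k\to\infty$, and also as $k\to\infty$ with $n$ fixed. Therefore
$\sup_n|T_kg_n(\omega)|\to0$.
\end{proof}

As in \cite{R1}, let $E$ be a Banach lattice represented as an ideal of
measurable functions, with continuous inclusions
$L^\infty(\lambda)\subset E\subset L^1(\lambda)$. The space $E(X)$
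consists of the strongly measurable $u:\Omega\to X$ with
$\|u(\cdot)\|\in E$, normed by $\bigl\|\,\|u(\cdot)\|\,\bigr\|_E$. We use
two standard results.
\begin{itemize}
\item[(A)] A bounded, uniformly integrable set $A\subset L^1(\lambda,X)$
is relatively weakly compact if every sequence $(f_n)$ in $A$ admits
$v_n\in\conv(f_n,f_{n+1},\dots)$ with $(v_n(\omega))$ weakly convergent
for almost every $\omega$ \cite[Theorem 2.1]{DRS}.
\item[(B)] If $E$ contains no copy of $c_0$, then norm bounded increasing
sequences in $E$ converge, $E$ is order continuous, and each positive
functional on $E$ is integration against some nonnegative
$w\in L^1(\lambda)$ \cite[Sections 1.a--1.c]{LT}.
\end{itemize}

\begin{thm}[{\cite[Theorem 2]{R1}}]
Suppose that $E$ contains no copy of $c_0$. Then $E(X)$ has property
(V$^*$) if and only if $X$ has it.
\end{thm}

\begin{proof}
Property (V$^*$) passes to closed subspaces, and the constant functions
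form a copy of $X$ in $E(X)$. For the converse, let $X$ have property
(V$^*$).

\smallskip\noindent
\emph{Case 1: $E=L^1(\lambda)$.} Let $(f_n)$ be a sequence in a
(V$^*$)-set $A$, and take $(g_n)$ from Proposition 1. The $g_n$ take
their values in a separable closed subspace $X_0$. Choose a countable
symmetric set $\{x_j^*\}$ in the unit ball of $X^*$ whose real parts
separate the points of $X_0$. Apply Lemma 1 to the sequence $(g_n)$ with
$\Phi_j(u,h)=\max(\re x_j^*u(\cdot),0)$. This gives
$v_n\in\conv(g_n,g_{n+1},\dots)$ such that all the sequences
$(\re x_j^*v_n(\omega))_n$ converge almost everywhere. For almost every
$\omega$, the sequence $(v_n(\omega))$ thus has at most one weak cluster
point. It also lies in a (V$^*$)-set of $X$, which is relatively weakly
compact, so it converges weakly. By (A), the set $A$ is relatively weakly
compact. By normalization, this case covers every finite measure.

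\smallskip\noindent
\emph{Case 2: general $E$.} Let $(f_n)$ be a sequence in a (V$^*$)-set of
$E(X)$. By Case 1 we may pass to a subsequence that converges weakly in
$L^1(\lambda,X)$ to some $f$. By the Eberlein--\v Smulian theorem, it
suffices to show that $f\in E(X)$ and that $f_n\to f$ weakly in $E(X)$.

By Mazur's theorem, some convex combinations $u_k$ of the $f_n$ converge
to $f$ almost everywhere. The functions $\inf_{k\ge n}\|u_k(\cdot)\|$ are
bounded in $E$ and increase to $\|f(\cdot)\|$. So $f\in E(X)$ by (B).

Let $\xi\in E(X)^*$. For $0\le v\in E$ put
$\rho(v)=\sup\{\re\xi(u):\|u(\cdot)\|\le v\}$. This map is positively
homogeneous and superadditive. It is also subadditive, as one sees by
splitting a function $u$ with $\|u(\cdot)\|\le v_1+v_2$ into the pieces
$uv_i/(v_1+v_2)$. So it extends to a positive functional, and (B) gives
$w\ge0$ with
\[
|\xi(u)|\le\rho(\|u(\cdot)\|)=\int\|u(\cdot)\|\,w\,d\lambda
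\le\|\xi\|\,\|u\|_{E(X)} .
\]
Let $d\mu=(1+w)\,d\lambda$. The inclusions
$E(X)\subset L^1(\mu,X)\subset L^1(\lambda,X)$ are continuous, and $\xi$
extends to a bounded functional on $L^1(\mu,X)$. By Case 1, $(f_n)$ is
relatively weakly compact in $L^1(\mu,X)$, and its only possible weak
cluster point there is $f$. Hence $\xi(f_n)\to\xi(f)$.
\end{proof}

\end{document}
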